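# Radiative efficiency of the throat of the rotating Damour–Solodukhin wormhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thin disk around the rotating Damour–Solodukhin wormhole is known to have the Kerr efficiency $\epsilon_K$, and the wormhole has been judged indistinguishable by accretion when its deformation $\lambda$ is small. That conclusion counts only the disk. Gas leaving the disk is bound in both universes, and its state of least energy is a ring on the throat. We extend the steady, efficiently cooling accretion model to this ring and find its efficiency $\eta$, including the torque exerted by the escaping radiation. For every subextremal spin and every $\lambda>0$ we derive two-sided bounds on $\eta$ that hold for any emission pattern. They show that $\eta$ does not vanish as $\lambda\to0$. For a smooth emission pattern we obtain this limit exactly. It equals $2\sqrt2/3$ without rotation, approaches $2.27$ at extremal spin, and exceeds both $0.4$ and $2\epsilon_K$ at every spin. Within the model, the wormhole therefore sends more than twice the Kerr power into our universe for all sufficiently small $\lambda$.

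## I. Introduction

Wormholes can reproduce the exterior of a black hole without having a horizon. Damour and Solodukhin [1] gave a simple example controlled by a small parameter $\lambda$. Bueno *et al.* [2] constructed its rotating version (RDSWH), which differs from the Kerr black hole (KBH) only in $g_{rr}$.

Karimov, Izmailov and Nandi [3] applied the Page–Thorne disk model [4] to the RDSWH. They found the innermost stable circular orbit (ISCO) and the efficiency to be independent of $\lambda$, and concluded that accretion cannot separate a wormhole with $\lambda<10^{-3}$ from a KBH. Paul *et al.* [5] obtained distinctive images by placing a disk in the other universe. Karakonstantakis and Kluźniak [6] showed that the disk has the Kerr luminosity, and that its temperature is appreciably lowered only for $\lambda^2\gtrsim0.1$. They explicitly left aside whatever emerges from the throat. Iron lines were studied in [7], and a recent analysis of the static case again finds degeneracy with a black hole at small $\lambda$ [8].

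It is also known that gas can collect at a throat [9]. Combi *et al.* [10] and Xia *et al.* [11] saw this in simulations of hot flows onto black-bounce wormholes with a few fixed throat sizes. The former noted that gas which cools efficiently would clump there, and the latter that it might form a thermalizing layer.

The idea that an accreting horizonless body must return the energy it receives underlies the surface test of Broderick, Loeb and Narayan [12]; see also [13]. Wormholes have been regarded as exempt from this test because matter passes through them [14].

In this paper we calculate the power of the throat of the RDSWH. For a rotating throat this power is not a prescribed binding energy, because the final energy of the gas depends on the angular momentum removed by the radiation. Related budgets are familiar for neutron-star boundary layers [15], and radiative torques for black-hole spin-up [16]. To our knowledge the bounds (7) and (19), the exact limit (23) with its bracket (28), and the inequality (30) are new.

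Sec. II states the model, and Sec. III derives the budget for a generic rotating throat. Sec. IV applies it to the RDSWH. Sec. V gives numerical values and the range of validity, and Sec. VI concludes. We set $G=c=M=1$ and take $0\le a<1$.

## II. Thin accretion disk and its inner boundary

Let $E$, $L$ and $\Omega$ be the specific energy, specific angular momentum and angular velocity of prograde circular geodesics. A steady thin disk with accretion rate $\dot M$ and no torque at its inner edge $r_{\rm in}$ emits the flux [4]

$$
\mathcal F=-\frac{\dot M}{4\pi\sqrt{-g}}\,\frac{\Omega_{,r}}{(E-\Omega L)^2}\int_{r_{\rm in}}^r(E-\Omega L)L_{,r}\,dr . \tag{1}
$$

Its efficiency is $\epsilon=1-E_{\rm in}$. The inner edge is $r_{\rm in}=\max(r_{\rm ms},r_{\rm th})$, the larger of the ISCO and throat radii [5, 6].

We continue this model inward under three assumptions.

1. The gas is test matter and does not interact with the source of the wormhole. It is supplied from our side only, and leaves the disk with $(E_{\rm in},L_{\rm in})$.
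2. Cooling remains efficient, so the gas ends in a cold ring on the equator of the throat. The flow is stationary apart from the growth of the ring's mass. In particular, the ring's specific values $(E_f,L_f)$ are constant, as are the energy and angular momentum held in the infalling stream and in trapped radiation.
3. Energy and angular momentum leave the ring as freely propagating radiation. Its interception by the disk and the stream is neglected, as returning radiation is in Eq. (1).

Sec. IV B shows that the ring in assumption 2 is the state to which cooling drives the gas.

Let $\eta\dot M$ and $j\dot M$ be the rates at which energy and angular momentum escape from the ring, summed over both mouths. The conservation laws read

$$
E_f=E_{\rm in}-\eta,\qquad L_f=L_{\rm in}-j . \tag{2}
$$

The total efficiency is $\epsilon+\eta$. For a KBH there is no ring, and $\eta=0$.

## III. Generic rotating throat

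Consider a stationary, axisymmetric wormhole that is symmetric under reflection in its throat and in its equatorial plane. In that plane,

$$
ds^2=-N^2dt^2+\varpi^2(d\phi-\omega\,dt)^2+g_{rr}dr^2,\qquad\omega\ge0 . \tag{3}
$$

The least energy of an equatorial particle at radius $r$, and the limiting angular velocities there, are

$$
V(r,L)=\omega L+N\sqrt{1+L^2/\varpi^2},\qquad \Omega_\pm(r)=\omega\pm N/\varpi . \tag{4}
$$

By the reflection symmetries, the equator of the throat carries a circular geodesic for every $L$. Its energy is $U(L)=V(r_{\rm th},L)$, so $E_f=U(L_f)$. The function $U$ is convex and satisfies $|U'|<\Omega_{\rm th}$, where $\Omega_{\rm th}\equiv\Omega_+(r_{\rm th})$. Define

$$
D=E_{\rm in}-U(L_{\rm in}),\qquad \Omega_{\rm in}=U'(L_{\rm in})>0 .
$$

Suppose that every escaping quantum obeys

$$
-b_-E\le L\le b_+E,\qquad\text{where}\quad 0<b_+\le b_-,\quad \Omega_{\rm th}b_+\le1 . \tag{5}
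$$

We verify this for the RDSWH in Sec. IV C. Summing over quanta gives $-b_-\eta\le j\le b_+\eta$, while Eq. (2) gives

$$
\eta=D+U(L_{\rm in})-U(L_{\rm in}-j). \tag{6}
$$

Since $|U'|<\Omega_{\rm th}$ and $|j|\le b_-\eta$, we have $\eta\ge D-\Omega_{\rm th}b_-\eta$. By convexity, $\eta\le D+\Omega_{\rm in}j\le D+\Omega_{\rm in}b_+\eta$. Because $\Omega_{\rm in}b_+<1$, it follows that

$$
\boxed{\ \frac{D}{1+\Omega_{\rm th}b_-}\ \le\ \eta\ \le\ \frac{D}{1-\Omega_{\rm in}b_+}\ } \tag{7}
$$

No property of the spectrum or of the angular distribution has been used.

## IV. Accretion properties of the RDSWH

### A. Metric and inner edge

The metric of [2] can be written as

$$
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2+\frac{\Sigma}{\hat\Delta}dr^2+\Sigma\,d\theta^2, \tag{8}
$$

with $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2r+a^2$ and $\hat\Delta=\Delta-2\lambda^2r$. Two copies of the region $r\ge r_{\rm th}$ are joined at the larger zero $r_{\rm th}$ of $\hat\Delta$. The functions in Eq. (3) are

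$$
\varpi^2=r^2+a^2+\frac{2a^2}{r},\qquad \omega=\frac{2a}{r\varpi^2},\qquad N=\frac{\sqrt\Delta}{\varpi}. \tag{9}
$$

We use the Kerr quantities $\kappa=\sqrt{1-a^2}$, $r_+=1+\kappa$ and $\Omega_H=a/2r_+$. At the throat $\Delta=2\lambda^2r_{\rm th}$. Hence, as $\lambda\to0$ at fixed spin, $r_{\rm th}\to r_+$, $N(r_{\rm th})=O(\lambda)$ and $\omega(r_{\rm th})\to\Omega_H$.

Circular orbits off the throat are those of Kerr [3]. Put $z=\sqrt{3r_{\rm ms}-2}\in(1,4]$. The ISCO condition $r^2-6r+8a\sqrt r-3a^2=0$ [17] and the corresponding energy become

$$
a=\frac{\sqrt{r_{\rm ms}}}{3}(4-z),\qquad \kappa^2=\frac{(z-1)^3(5-z)}{27},\qquad E_{\rm ms}=1-\epsilon_K=\frac{z}{\sqrt{z^2+2}} . \tag{10}
$$

These give $\Delta(r_{\rm ms})=4r_{\rm ms}(z-1)^2/9$. The throat therefore lies inside the ISCO precisely when

$$
\lambda<\lambda_c=\frac{\sqrt2}{3}(z-1). \tag{11}
$$

### B. Fate of the plunging gas

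Geodesics separate as in Kerr [18]. For rest mass $\mu=1$ or $0$,

$$
\frac{\Delta}{\hat\Delta}\,\Sigma^2\dot r^2=R(r)\equiv P^2-\Delta\big[\mu^2r^2+(L-aE)^2+Q\big], \tag{12}
$$

$$
P=(r^2+a^2)E-aL>0,\qquad Q=p_\theta^2+\cos^2\theta\Big[a^2(\mu^2-E^2)+\frac{L^2}{\sin^2\theta}\Big]. \tag{13}
$$

For the ISCO constants, $R$ has a triple zero at $r_{\rm ms}$ and factorizes as (cf. [19])

$$
R=\frac{2r\,(r_{\rm ms}-r)^3}{3r_{\rm ms}} . \tag{14}
$$

If $\lambda<\lambda_c$, an undisturbed plunge thus crosses the throat and only approaches the ISCO of the other universe.

Now take any particle with $L=L_{\rm in}$ and $E<1$. The condition $P>0$ gives $E>0$, so $Q\ge0$. Then $R\ge0$ implies $E\ge V(r,L_{\rm in})$ at every latitude, with equality only for purely azimuthal motion in the equatorial plane.

The critical points of $V(\cdot,L)$ are the Kerr circular orbits of angular momentum $L$. Along prograde orbits $L$ is least at $r_{\rm ms}$ and increases outward, and retrograde orbits have $L<0$ [17]. So the only critical point of $V(r,L_{\rm in})$ in $r\ge r_{\rm th}$ is $r_{\rm in}$. Moreover $V\to1>E_{\rm in}$ at infinity, and Eq. (14) gives $V<E_{\rm ms}$ inside the ISCO. Hence $V(r,L_{\rm in})$ is strictly increasing.

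It follows that gas which dissipates energy at fixed $L_{\rm in}$ is confined to $r\le r_{\rm in}$ in both universes, and that its unique state of least energy is the throat ring. It also follows that *$D>0$ for $\lambda<\lambda_c$, and $D=0$ otherwise.*

A steady thin disk on the far side cannot carry the gas away either. Reversing the sign of $\dot M$ in Eq. (1) gives a negative flux. An inner torque only adds a constant to the integral, which grows like $\sqrt r$, so the flux would still be negative at large $r$.

As $\lambda\to0$, $D$ tends to $D_0=E_{\rm ms}-\Omega_HL_{\rm ms}$. Since $P(r_+)=2r_+D_0$, Eq. (14) at $r=r_+$ yields

$$
D_0=\sqrt{\frac{(r_{\rm ms}-r_+)^3}{6\,r_{\rm ms}r_+}} . \tag{15}
$$

### C. Bounds for an arbitrary emission pattern

For the Killing vector $\zeta=\partial_t+\Omega\,\partial_\phi$ with constant $\Omega$, Eq. (8) gives

$$
\frac{\Sigma\,g(\zeta,\zeta)}{\sin^2\theta}=\big[(r^2+a^2)\Omega-a\big]^2-\Delta\Big(\frac1{\sin\theta}-a\Omega\sin\theta\Big)^2 . \tag{16}
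$$

Fix $r$ and choose $\Omega=\Omega_\pm(r)$, so that the right side vanishes on the equator. Here $|\Omega|\le1/2$, so the last parenthesis is positive and smallest on the equator. Thus $\zeta$ is future causal on the whole sphere, and every particle crossing it has $E-\Omega_\pm(r)L\ge0$.

An escaping quantum crosses all spheres $r\ge r_{\rm th}$. This proves Eq. (5) with

$$
\frac1{b_+}=\max_{r\ge r_{\rm th}}\Omega_+(r),\qquad \frac1{b_-}=\max_{r\ge r_{\rm th}}\big[-\Omega_-(r)\big], \tag{17}
$$

where $b_+\le b_-$ because $\omega\ge0$.

*The bounds (7) therefore hold for all $0\le a<1$ and $\lambda>0$.* For $\lambda\ge\lambda_c$ they give $\eta=0$, and the total efficiency is the $\lambda$-dependent value $1-E(r_{\rm th})$. For $0<\lambda<\lambda_c$ the disk has the Kerr efficiency, but $\eta>0$.

For small $\lambda$ the maxima in Eq. (17) lie at the Kerr photon orbits $r_{\rm ph}^\pm$ (upper sign prograde), which solve $r(r-3)^2=4a^2$. For these critical rays $R/E^2=r(r-r_{\rm ph})^2(r+2r_{\rm ph})$. Evaluating this at $r_+$ gives

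$$
\frac1{y_\pm}\equiv1\mp\Omega_Hb_\pm=\frac{r_{\rm ph}^\pm-r_+}{2}\sqrt{1+\frac{2r_{\rm ph}^\pm}{r_+}} . \tag{18}
$$

Both $\Omega_{\rm th}$ and $\Omega_{\rm in}$ tend to $\Omega_H$, so

$$
0<\eta_-\le\liminf_{\lambda\to0}\eta\le\limsup_{\lambda\to0}\eta\le\eta_+,\qquad\eta_\pm=D_0\,y_\pm . \tag{19}
$$

*The steady efficiency is thus discontinuous at $\lambda=0$ for every spin.* For $a=0$ both bounds equal $2\sqrt2/3$, and the total efficiency tends to 1 instead of $0.057$.

To see that Eq. (19) cannot be tightened, note that Eq. (7) keeps $\eta$, $j$ and $L_f$ bounded as $\lambda\to0$. With $\omega$, $N$ and $\varpi$ taken at the throat, Eq. (2) then gives

$$
\eta-\omega j=E_{\rm ms}-\omega L_{\rm ms}-N\sqrt{1+L_f^2/\varpi^2}\ \longrightarrow\ D_0 . \tag{20}
$$

Emission beamed along nearly critical rays has $j\to\pm b_\pm\eta$, and so approaches $\eta_\pm$.

### D. Exact limit for a smooth emission pattern

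Let $a>0$. Consider a photon leaving the ring in the direction $\mathbf n$, as seen in the locally nonrotating frame. Its locally measured energy is $e/N$, where $e=E-\omega L$, and

$$
\frac Le=\frac{\varpi\,n_\phi}{N},\qquad \frac{p_\theta}{e}=\frac{r_{\rm th}\,n_\theta}{N}. \tag{21}
$$

For escaping photons $L/E$ and $p_\theta/E$ are bounded, and $e/E$ is bounded away from zero as $\lambda\to0$. They therefore occupy two cones of opening $O(\lambda)$ about the two radial directions. Such escape cones were studied for Kerr in [20].

We call the emission *smooth* if its power per unit solid angle is constant on each of these cones, up to a factor $1+o(1)$. This includes isotropic and blackbody emission in the rest frame of the ring, because the ring's Lorentz factor $\sqrt{1+L_f^2/\varpi^2}$ stays bounded.

By Eq. (21), the escaping flux of $e$ is then uniformly distributed in the plane $(L/e,\,p_\theta/e)$ in the limit. Use the coordinates $y=E/e=1+\Omega_HL/e$ and $p=p_\theta/e$. With $r_+^2+a^2=2r_+$ we find

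$$
P/e=2r_++y(r^2-r_+^2),\qquad (L-aE)/e=(r_+^2y-2r_+)/a,\qquad Q/e^2=p^2 .
$$

The escape condition, $R>0$ at all radii, becomes $y>0$ and $p^2<F(y)$, where

$$
F(y)=H(y)-\frac{(r_+^2y-2r_+)^2}{a^2},\qquad H(y)=\min_{r>r_+}\frac{[2r_++y(r^2-r_+^2)]^2}{\Delta}. \tag{22}
$$

The function $F$ is positive exactly on $(y_-,y_+)$, since this is the escape range for $p=0$.

The ratio of the fluxes of $E$ and $e$ is $\eta/(\eta-\omega j)$. It tends to the mean of $y$ over the escape region, so Eq. (20) gives

$$
\boxed{\ \eta_0\equiv\lim_{\lambda\to0}\eta=D_0\,\frac{\displaystyle\int_{y_-}^{y_+}y\sqrt F\,dy}{\displaystyle\int_{y_-}^{y_+}\sqrt F\,dy}\ } \tag{23}
$$

This limit depends on the spin alone. We now bracket it by elementary expressions.

Put $W=(r-1)^2+\kappa(r+1)$. The minimum in Eq. (22) occurs where $P/e=2ry\Delta/(r-1)$, that is, where

$$
\frac1y=\frac{(r-r_+)W}{2r_+(r-1)},\qquad \frac{d}{dr}\frac1y=\frac{(r-1)^3+\kappa^2}{r_+(r-1)^2}>0 . \tag{24}
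$$

So the minimizing radius is unique and decreases with $y$. Let primes denote $d/dy$. Differentiating Eq. (22) at the minimum gives

$$
H'=\frac{8r_+r(r+r_+)}{W},\qquad \frac{dH'}{dr}=-\frac{8r_+(3r+r_+)(r-r_+)}{W^2},
$$

and therefore

$$
H''=\frac{2(3r+r_+)(r-r_+)^3}{(r-1)^3+\kappa^2}. \tag{25}
$$

This expression increases with $r$, because $3/(r-r_+)>3(r-1)^2/[(r-1)^3+\kappa^2]$. Hence $F'''=H'''<0$.

The same formulas give

$$
F'=\frac{4r_+^2r^2\,\big[(3-\kappa)r-3r_+\big]}{a^2(r-r_+)W}. \tag{26}
$$

Thus $F$ has a single maximum, reached for $r=3r_+/(3-\kappa)$. By Eq. (24) it lies at

$$
y_*=\frac{4(3-\kappa)^2}{\kappa(1+\kappa)(9-\kappa)} . \tag{27}
$$

At fixed $p$ the escape region is an interval in $y$, with some midpoint $m(p)$ and half-width $w$. The function $\psi(x)=F(m+x)-F(m-x)$ vanishes at $x=0$ and $x=w$. It is concave in between, since $\psi''=F''(m+x)-F''(m-x)\le0$, and so $\psi\ge0$ there.

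Consequently, whenever $m-x$ belongs to an interval at larger $|p|$, so does $m+x$. The midpoint is therefore a nondecreasing function of $|p|$, running from $(y_-+y_+)/2$ to $y_*$. The mean in Eq. (23) is an average of these midpoints, which proves

$$
\boxed{\ \frac{\eta_-+\eta_+}{2}\ \le\ \eta_0\ \le\ \eta_*\equiv D_0\,y_*\ } \tag{28}
$$

The extremal limit, taken after $\lambda\to0$, can be evaluated in closed form. Put $u=\kappa y$ and $r=1+\kappa v$ in Eq. (22). Then

$$
\kappa\sqrt H\ \to\ 2\inf_{v>1}\frac{1+u(v-1)}{\sqrt{v^2-1}},
$$

which equals $2u$ for $u\le1$ and $2\sqrt{2u-1}$ for $u\ge1$. Hence $\kappa^2F$ tends to $3u^2$ on $0<u\le1$ and to $12-(u-4)^2$ on $1\le u\le4+2\sqrt3$.

The square root of this function has integral $5\pi+2\sqrt3$ and first moment $-2/\sqrt3$ about $u=4$. Eqs. (10) and (15) give $D_0/\kappa\to1/\sqrt3$. By bounded convergence,

$$
\lim_{a\to1}\eta_0=\frac4{\sqrt3}-\frac{2}{15\pi+6\sqrt3}\approx2.275 . \tag{29}
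$$

An efficiency $\eta>E_{\rm ms}$ means $E_f<0$. This is allowed because the ring lies in the ergoregion when $\lambda<a/2$. The excess power is rotational energy extracted by a Penrose process [21].

### E. Comparison with the disk

We now show that *for every $0\le a<1$,*

$$
\boxed{\ \eta_0>\max\,(0.4,\ 2\epsilon_K)\ } \tag{30}
$$

By Eq. (28), or Eq. (19) when $a=0$, it suffices to prove $\eta_+>\max(0.8,\,4\epsilon_K)$.

First let $z\ge2$. The plunging gas crosses the sphere $r=r_{\rm ph}^+$, so the argument of Sec. IV C gives $L_{\rm ms}\le b_+E_{\rm ms}$. Hence $D_0\ge E_{\rm ms}/y_+$, and $\eta_+\ge E_{\rm ms}\ge\sqrt{2/3}>0.81$. In this range $4\epsilon_K<0.74$.

For $z<2$, put $s=(4-r_{\rm ph}^+)^{1/2}\in[1,\sqrt3)$. The photon-orbit equation becomes $\kappa=s(3-s^2)/2$, which decreases with $s$. It also gives $r_+\ge(r_{\rm ph}^++1)/2\ge2r_{\rm ph}^+/3$. Eq. (18) then implies

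$$
1/y_+\le r_{\rm ph}^+-r_+=\kappa\,(2/s-1). \tag{31}
$$

Next, Eq. (10) and the Cauchy–Schwarz inequality give

$$
h\equiv\frac{r_{\rm ms}-r_+}{z-1}=\frac43+\frac{z-3}{3}-\sqrt{\frac{4-(z-3)^2}{27}}\ \ge\ \frac43-\frac4{3\sqrt3}>0.56 .
$$

Eq. (15) therefore yields

$$
\frac{D_0^2}{\kappa^2}=\frac{9h^3}{2B}>\frac{0.79}{B},\qquad B\equiv(5-z)\,r_{\rm ms}r_+ . \tag{32}
$$

On $1<z\le2$ both $B$ and $\kappa$ increase with $z$, while $\epsilon_K$ decreases. Two intervals suffice.

- For $z\le3/2$ we have $B<5.6$ and $\kappa<0.13$, so $s>5/3$. Eqs. (31) and (32) give $\eta_+>1.87$, whereas $4\epsilon_K<1.70$.
- For $3/2\le z\le2$ we have $B\le8$ and $\kappa\le1/3$, so $s>8/5$. Then $\eta_+>1.25$, whereas $4\epsilon_K<1.10$.

This proves Eq. (30). If the ring radiates equally toward both mouths, the power entering our universe is $(\epsilon_K+\eta/2)\dot M$. At each spin it exceeds $2\epsilon_K\dot M$ for all sufficiently small $\lambda$.

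## V. Numerical estimates

Table I follows by substitution in the closed forms above, for the spins considered in [3].

**Table I.** Threshold $\lambda_c$, disk efficiency, and throat efficiency as $\lambda\to0$. The fourth column holds for any emission pattern, Eq. (19). The fifth holds for a smooth pattern, Eqs. (28) and (29).

| $a$ | $\lambda_c$ | $\epsilon_K$ | $[\eta_-,\eta_+]$ | $\eta_0$ |
|---|---|---|---|---|
| 0 | 1.414 | 0.057 | 0.943 | 0.943 |
| 0.75 | 0.817 | 0.112 | [0.131, 1.407] | 0.769 – 0.779 |
| 0.95 | 0.449 | 0.190 | [0.036, 1.937] | 0.987 – 1.027 |
| 0.998 | 0.145 | 0.321 | [0.006, 2.774] | 1.390 – 1.481 |
| $\to1$ | 0 | 0.423 | [0, 4.309] | 2.275 |

The elementary bracket fixes $\eta_0$ to within 7% at these spins. The total efficiency $\epsilon_K+\eta_0$ is not monotonic in the spin. It is 1 at $a=0$, about 0.89 at $a=0.75$, and above 1.7 at $a=0.998$. The rule that a deep surface returns the whole rest energy of the gas can therefore err in either direction.

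Eq. (7) applies directly at finite $\lambda$. For $a=0$ and $\lambda=10^{-3}$ it gives $0.938<\eta<0.943$, over sixteen times the disk efficiency. At this same $\lambda$, the disk flux differs from its black-hole value only by a relative amount of order $\lambda^2$ [3, 6].

The remaining remarks concern the applicability of the model. They are order-of-magnitude estimates and were not used in Secs. III and IV.

Only a fraction of order $\lambda^2$ of the emitted light escapes directly. Reaching a steady state therefore takes a time of at least order $M/\lambda^2$, as for other ultracompact objects [14]. For $M=15M_\odot$ and $\lambda=10^{-3}$ this is about $10^2$ s, and it is longer if the ring is narrow or stores much heat.

The stored energy must also be too small to close the throat (cf. [22]). This requires at least $G\dot M/c^3\ll\lambda^4$, or $\lambda\gg4\times10^{-6}$ for $\dot M=10^{17}\,{\rm g\,s^{-1}}$. It also requires a ring mass well below $\lambda M$. The limit $\lambda\to0$ should thus be read as an approximation for small $\lambda$ within the test-matter regime. It makes no prediction for the exponentially small values contemplated in [1].

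Finally, assumption 3 calls for a luminosity well below the Eddington value. Wave effects, including the ergoregion instability [23], are not included.

## VI. Conclusions

The Kerr value of the efficiency found in [3] describes the disk of an RDSWH with $\lambda<\lambda_c$, but not the whole accreting system. Gas leaving the disk cannot escape into the other universe, and if it cools it settles on the throat.

The power released there obeys Eq. (7) for every subextremal spin and every $\lambda>0$. It stays bounded away from zero as $\lambda\to0$, whatever the emission pattern. For smooth emission its limit is given by Eq. (23), and the half entering our universe exceeds the power of the entire disk at every spin. An effect of order $\lambda^2$ in the disk is thus accompanied by an effect of order unity in the luminosity.

The derivations use $g_{rr}$ only to locate the throat. They therefore apply equally to the rotating black-bounce wormhole simulated in [11], which also differs from Kerr only in that component once its radial coordinate is suitably chosen.

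These results are conditional on the stationary state of Sec. II, and we have not shown that a real magnetized flow reaches it. Where it does, a reflection-symmetric wormhole is subject to the surface tests of [12, 13], with the spin-dependent luminosity derived here.
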